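# On the converse of S-matrix unitarity in the 1-d case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unitarity confines the transmission probability $T(E)$ of a potential with limits $0$ and $U_0$ at $\mp\infty$ to the interval $[0,1]$. We prove that there is no other restriction. Every measurable function from $(U_0,\infty)$ to $[0,1]$ is the transmission probability of a smooth potential whose tails lie in $L^p$ for all $p>2$. At $p=2$ exactly one further condition appears, $\int\sqrt{E-U_0}\,\log(1/T)\,dE<\infty$. We also show that a function can be obtained by arbitrarily small decaying perturbations of a given potential if and only if it does not exceed the transmission probability of that potential.

---

Conservation of the current makes the one-dimensional S-matrix unitary. Pushkarov [1] explains that this remains so when the potential has different limits at the two ends, provided the waves carry unit flux, and concludes that $T+R=1$. Much more general forms of this statement are due to Davies and Simon [2] and to Gesztesy, Nowell and Pötz [3]; see also [4]. Here we answer the converse question: which functions $T(E)$ actually occur?

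The scattering data of steplike potentials have been characterized under moment conditions on the tails [5,6]. There $T$ is continuous and positive above the higher threshold. For square-integrable tails $T$ is still positive almost everywhere [7], and Killip and Simon [8] have characterized the spectral measures of the half-line problems. Beyond $L^2$, the closest result we know is Totik's theorem for orthogonal polynomials ([9], see also the introduction of [8]). It says that a measure with full support on the circle is equivalent to one with recursion coefficients in every $\ell^p$, $p>2$. That theorem prescribes the null sets of a measure, whereas we prescribe the values of $T$.

The work has three parts. We first fix the definitions, illustrate the method on the sharp step, and state the results. We then treat an arbitrary potential with limits. Finally we apply this to a reflectionless step and settle the case $p=2$.

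Put $\hbar=2m=1$, so that the equation is $-\psi''+U\psi=z\psi$. Fix $U_0\ge0$ and write $k=\sqrt E$, $\kappa=\sqrt{E-U_0}$. Let $\mathcal P$ be the class of bounded real measurable potentials with

$$U(x)\to0\quad(x\to-\infty),\qquad U(x)\to U_0\quad(x\to+\infty). \tag{1}$$

No rate is assumed, so solutions need not be asymptotic to plane waves. The outgoing waves are then the Weyl solutions.

Let $c,s$ be the solutions with $c(0)=s'(0)=1$ and $c'(0)=s(0)=0$. For $z$ in the upper half-plane $\mathbb C_+$, the Weyl functions $m_\pm(z)$ are defined by $\psi_\pm=c\pm m_\pm s\in L^2(\mathbb R_\pm)$. They are Herglotz functions, that is, analytic maps of $\mathbb C_+$ to itself. Hence $m_+$, $m_-$ and $m_++m_-$ have finite nonzero boundary values at almost every real $E$. Matching the unit-flux waves $\psi_\pm/\sqrt{\operatorname{Im}m_\pm}$ and their conjugates at $x=0$ gives the known unitary matrix [3,4]

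$$S=\frac1{m_++m_-}\begin{pmatrix}2i\sqrt{\operatorname{Im}m_+\operatorname{Im}m_-}&-m_--\overline{m_+}\\-m_+-\overline{m_-}&2i\sqrt{\operatorname{Im}m_+\operatorname{Im}m_-}\end{pmatrix},\qquad T_U=\frac{4\operatorname{Im}m_+\operatorname{Im}m_-}{|m_++m_-|^2}. \tag{2}$$

We check below that $T_U$ is always the limit of the elementary transmission probabilities of the truncated potentials. All statements about functions of $E$ are meant almost everywhere.

As an example take the sharp step $U_{\rm st}=U_0\mathbf 1_{x>0}$. For $E>U_0$ it has $m_+=i\kappa$, $m_-=ik$ and $T=4k\kappa/(k+\kappa)^2$. Multiplying both Weyl functions by one factor of argument $\theta(E)$ replaces $T$ by $T\cos^2\theta$. Any $\tau\le T$ is thus formally reached with $\theta=\pm\arccos\sqrt{\tau/T}$, and the sign is free at every energy. The difficulty is to show that the new functions belong to a potential satisfying (1). We shall use the free signs to achieve this, and even to make the change of potential as small as we like.

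Let $C_b^\infty$ denote the smooth functions that are bounded with all their derivatives. Let $\omega:[0,\infty)\to[0,\infty)$ be any fixed nondecreasing function with $\omega(0+)=0$.

**Theorem 1.** *Let $W\in\mathcal P$ and let $\tau:(U_0,\infty)\to[0,1]$ be measurable. The following are equivalent.*

*(a) $\tau\le T_W$.*

*(b) For every $\varepsilon>0$ there is a continuous real $V$, vanishing at $\pm\infty$, with $\|V\|_\infty<\varepsilon$ and $T_{W+V}=\tau$.*

*In (b) one can also require $V\in C_b^\infty$ if $W\in C_b^\infty$, and $\int V^2\omega(|V|)\,dx<\varepsilon$ if $W-U_{\rm st}\in L^2$. The two requirements can be met together.*

**Theorem 2.** *Every measurable $\tau:(U_0,\infty)\to[0,1]$ equals $T_U$ for some $U\in\mathcal P\cap C_b^\infty$ with*

$$\int|U-U_{\rm st}|^2\,\omega(|U-U_{\rm st}|)\,dx<\infty .$$

*In particular one can have $U-U_{\rm st}\in L^p$ for all $p>2$.*

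**Theorem 3.** *A measurable $\tau:(U_0,\infty)\to[0,1]$ equals $T_U$ for some real, not necessarily bounded, $U$ with $U-U_{\rm st}\in L^2(\mathbb R)$ if and only if*

$$\int_{U_0}^\infty\sqrt{E-U_0}\,\log\frac1{\tau(E)}\,dE<\infty. \tag{3}$$

The proofs use the transfer matrix and the Weyl matrix,

$$Y=\begin{pmatrix}c&s\\c'&s'\end{pmatrix},\qquad M=-\frac{v_+v_-^{\mathsf T}+v_-v_+^{\mathsf T}}{2(m_++m_-)},\qquad v_\pm=\begin{pmatrix}1\\\pm m_\pm\end{pmatrix}. \tag{4}$$

For $\xi\in\mathbb R^2$, direct calculation gives

$$\xi^{\mathsf T}(\operatorname{Im}M)\xi=\frac{\operatorname{Im}m_-\,|\xi_1+m_+\xi_2|^2+\operatorname{Im}m_+\,|\xi_1-m_-\xi_2|^2}{|m_++m_-|^2},\qquad\det\operatorname{Im}M(E)=\frac{T(E)}4. \tag{5}$$

So any pair of Herglotz functions defines a matrix Herglotz function $M$. The Weyl matrix of the translate $U(x+\cdot)$ is $G(x,z)=YMY^{\mathsf T}$. That of the constant potential $U_0$ is $M^0=\operatorname{diag}(i/2\kappa,\,i\kappa/2)$.

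We need two standard facts.

**(F1)** The functions $m_\pm$ determine $U$ (the Borg–Marchenko theorem). If uniformly bounded potentials converge weak-$*$, their Weyl functions converge in $\mathbb C_+$; see [10]. By compactness, $\sup_x\|G(x,i)\|$ is bounded in terms of $\|U\|_\infty$.

**(F2)** The measure $\Omega$ of a matrix Herglotz function $M$ has absolutely continuous part $\pi^{-1}\operatorname{Im}M(E)\,dE$, and $\int(1+E^2)^{-1}d\Omega\le\operatorname{Im}M(i)$. If $M_n\to M$ in $\mathbb C_+$, the measures converge vaguely. Consequently

$$\limsup_n\int_K\operatorname{tr}(N\operatorname{Im}M_n)\,dE\le\int_K\operatorname{tr}(N\operatorname{Im}M)\,dE \tag{6}$$

whenever $K$ is compact and carries no singular part of $\Omega$, and $N(E)$ is continuous and positive definite on $K$. The same holds for scalar functions.

The next statement justifies definition (2). It is a Schrödinger version of Khrushchev's theorem on the convergence of Schur approximants [11].

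**Proposition.** *Let $U\in\mathcal P$, and replace $U$ by $U_{\rm st}$ outside $[-L',L]$. As $L,L'\to\infty$, the resulting transmission probabilities converge to $T_U$ in measure on bounded subsets of $(U_0,\infty)$.*

*Proof.* It suffices to prove that each Weyl function converges in measure. We treat the right one, $m^L$; the left one is similar. Put $w=\operatorname{Im}m_+$. The condition $\psi'(L)=i\kappa\psi(L)$ gives

$$w_L:=\operatorname{Im}m^L=\frac{\kappa}{s'(L)^2+\kappa^2s(L)^2}.$$

By (1) and the shrinking of Weyl discs, the Herglotz functions $\psi_+'(L)/\psi_+(L)$ and $-s'(L)/s(L)$ both tend to $i\sqrt{z-U_0}$. Their Weyl matrix therefore tends to $M^0$. Its diagonal entries are $s\psi_+$ and $s'\psi_+'$, taken at $L$. Thus (6) with $N=\operatorname{diag}(\kappa,1/\kappa)$ gives $\limsup\int_Kw/w_L\le|K|$ for compact $K\subset(U_0,\infty)$.

Suppose also that $w$ is continuous and positive on $K$, and that $K$ carries no singular part of the measure of $m_+$. Applying (6) to $m^L\to m_+$ gives $\limsup\int_Kw_L/w\le|K|$. Hence $\int_K(w/w_L+w_L/w-2)\to0$. By Lusin's theorem, $w_L\to w$ locally in measure on $\{w>0\}$.

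The map $m\mapsto(m+i)^{-1}$ sends $\{\operatorname{Im}m\ge w\}$ into the disc with centre $\gamma=-i/(2+2w)$ and radius $|\gamma|$. It sends the line $\operatorname{Im}m=w$ into the boundary circle. So, on any bounded interval above $U_0$,

$$\limsup\|(m^L+i)^{-1}-\gamma\|_2\le\|\gamma\|_2=\|(m_++i)^{-1}-\gamma\|_2.$$

The bounded analytic functions $(m^L+i)^{-1}$ converge in $\mathbb C_+$, so their boundary values converge weakly. By the last inequality they converge in norm. ∎

We now pass to an arbitrary potential satisfying (1). Write $\alpha=\arg m_+(E)$ and $\beta=\arg m_-(E)$, both in $[0,\pi]$. Let $\theta$ be real with $\int|\theta|(1+|E|)^{-1}dE<\infty$, and suppose that $\alpha+\theta,\beta+\theta\in(0,\pi)$ wherever $\theta\ne0$. Put

$$h_\theta(z)=\frac1\pi\int\frac{\theta(E)\,dE}{E-z}.$$

The arguments of $e^{h_\theta}m_\pm$ are the Poisson integrals of $\alpha+\theta$ and $\beta+\theta$, so these are again Herglotz functions. For this pair (2) gives

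$$T^\theta=\frac{4\sin(\alpha+\theta)\sin(\beta+\theta)}D=\frac2D\big[\cos(\alpha-\beta)-\cos(\alpha+\beta+2\theta)\big],\qquad D=\frac{|m_++m_-|^2}{|m_+m_-|}, \tag{7}$$

because $D$ depends only on $m_+/m_-$.

The main step is the following lemma. Its estimate involves only the size of the added argument, although the Hilbert transform of that argument may be unbounded.

**Lemma 1.** *Let $U\in\mathcal P$, let $K\subset(U_0,\infty)$ be compact, and let $f$ be real, measurable and zero off $K$. Suppose that on $K$, for some $\delta>0$,*

$$\alpha,\ \beta,\ \alpha+f,\ \beta+f\in[\delta,\pi-\delta],\qquad\delta\le|m_+/m_-|\le1/\delta.$$

*Then $e^{h_f}m_\pm$ are the Weyl functions of a potential $U^f\in\mathcal P$, and*

$$\|U^f-U\|_\infty+\|(U^f-U)'\|_\infty\le C\|f\|_\infty,\qquad\|U^f-U_{\rm st}\|_2^2\le\|U-U_{\rm st}\|_2^2+C. \tag{8}$$

*Here $C$ depends only on $K$, $\delta$ and a bound for $\|U\|_\infty$. If $U\in C_b^\infty$, each derivative of $U^f$ has a bound depending only on its order and on $K,\delta,U$.*

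Rational factors of this kind occur in the spectral deformations of [12]. Equation (9) below is of the squared-eigenfunction type familiar from soliton theory.

*Proof.* We construct $U^f$ as the value at $t=1$ of the solution of

$$\partial_tu_t(x)=\frac2\pi\int_Kf(E)\,(cs)'(x,E)\,dE,\qquad u_t|_{t=0}=U. \tag{9}$$

Here $c,s$, with transfer matrix $Y_t$, are the solutions for the potential $u_t$. For each $X$, the right side of (9) defines a map of $L^\infty[-X,X]$ to itself which is Lipschitz on bounded sets. So (9) has a unique local solution there, which continues as long as it stays bounded. Solutions for different $X$ agree. We first work on $[-X,X]$, for those $t\le1$ at which the solution exists.

*Step 1: the transfer matrix.* Put $h=h_f$ and

$$\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad J=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad A_z=\begin{pmatrix}0&1\\u_t-z&0\end{pmatrix},\quad P=Y_t\sigma Y_t^{-1}=\begin{pmatrix}(cs)'&-2cs\\2c's'&-(cs)'\end{pmatrix},$$

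$$b(x)=\frac1\pi\int fcs\,dE,\qquad B(x,z)=b(x)J-\frac1{2\pi}\int\frac{f(E)P(x,E)}{E-z}\,dE.$$

We have $P'=[A_E,P]$ and $A_z=A_E+(E-z)J$. Also $[A_z,J]=\sigma$ and $[J,P]=2cs\,\sigma+2(cs)'J$. Therefore

$$B'-[A_z,B]=b'J-b\sigma+\frac1{2\pi}\int f\,[J,P]\,dE=2b'J=\partial_tA_z.$$

It follows that $Z=\partial_tY_t-BY_t+Y_tB(0,z)$ solves $Z'=A_zZ$ with $Z(0)=0$. Hence $Z=0$. Since $B(0,z)=-h\sigma/2$, the matrix

$$Q_t=Y_t\,e^{-th\sigma/2}\,Y_0^{-1}\qquad\text{satisfies}\qquad\partial_tQ_t=BQ_t,\quad Q_0=I. \tag{10}$$

Like $B$, it is analytic in $z$ on the Riemann sphere minus $K$, and real on $\mathbb R\setminus K$.

*Step 2: positivity.* The pair $e^{th}m_\pm$ has the Herglotz Weyl matrix $M_t=e^{-th\sigma/2}Me^{-th\sigma/2}$. Define

$$G_t=Y_tM_tY_t^{\mathsf T}=Q_tG_0Q_t^{\mathsf T}. \tag{11}$$

We claim that $G_t(x,\cdot)$ is Herglotz.

Let $F$ be a symmetric matrix Herglotz function with measure $\Omega$. Let $\xi(z)$ be a vector function, analytic near $E_0\in\mathbb R$ and real for real $z$. For a small interval $I$ around $E_0$, the Herglotz representation shows that

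$$\xi(z)^{\mathsf T}F(z)\xi(z)-\int_I\frac{\xi(E)^{\mathsf T}d\Omega(E)\,\xi(E)}{E-z}$$

is analytic near $E_0$ and real for real $z$. Hence $\liminf_{z\to E_0}\operatorname{Im}(\xi^{\mathsf T}F\xi)\ge0$. The substitution $z\mapsto-1/z$ gives the same statement at $E_0=\infty$.

Apply this to the first expression in (11) at finite points, and to the second at infinity. For each constant real $\xi$, the harmonic function $\xi^{\mathsf T}(\operatorname{Im}G_t)\xi$ then has nonnegative lower limit at every point of $\mathbb R\cup\{\infty\}$. The minimum principle proves the claim.

*Step 3: existence on the whole line.* For this calculation write $m_\pm$ for $e^{th}m_\pm$, and put $\mu=|m_+m_-|^{1/2}$. On $K$,

$$\operatorname{Im}m_\pm\ge|m_\pm|\sin\delta,\qquad|\xi_1\pm m_\pm\xi_2|^2\ge(1-\cos\delta)(\xi_1^2+|m_\pm|^2\xi_2^2).$$

By (5) and the bound on $|m_+/m_-|$,

$$\xi^{\mathsf T}(\operatorname{Im}M_t)\xi\ge\sin\delta\,(1-\cos\delta)\,\frac{\xi_1^2+\mu^2\xi_2^2}{|m_+|+|m_-|}\ge C^{-1}\big(\xi_1^2/\mu+\mu\xi_2^2\big).$$

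Take $\xi=(c,s)$ and $\xi=(c',s')$, and let $g_j=\operatorname{Im}(G_t)_{jj}(x,E)$. The Cauchy–Schwarz inequality gives

$$|cs|\le Cg_1,\qquad|(cs)'|\le C\sqrt{g_1g_2},\qquad|c's'|\le Cg_2\qquad\text{on }K. \tag{12}$$

By Step 2 and (F2), $\int_K(g_1+g_2)\,dE\le C\|G_t(x,i)\|$. Thus

$$\|B(x,z)\|\le C\big(1+\operatorname{dist}(z,K)^{-1}\big)\|G_t(x,i)\|. \tag{13}$$

By (10), $\partial_tG_t=BG_t+G_tB^{\mathsf T}$, so $\|\partial_tG_t(x,i)\|\le C\|G_t(x,i)\|^2$ at each $x$. In view of (F1), $G_t(x,i)$ stays bounded for $t\le t_0$. The bound and $t_0>0$ depend only on $K$, $\delta$ and a bound for $\|U\|_\infty$, and not on $x$ or $X$. By (12), the right side of (9) is bounded too. Hence $u_t$ exists and is bounded on all of $\mathbb R$ for $t\le t_0$.

By (13), $Q_t(x,z)$ is bounded in $x$ for each $z\in\mathbb C_+$. With $m_\pm$ again the original functions, (10) gives

$$Y_t\begin{pmatrix}1\\\pm e^{th}m_\pm\end{pmatrix}=e^{th/2}Q_t\begin{pmatrix}\psi_\pm\\\psi_\pm'\end{pmatrix}\in L^2(\mathbb R_\pm).$$

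So $e^{th}m_\pm$ are the Weyl functions of $u_t$.

*Step 4: continuation and bounds.* Put $\Lambda=\|u_t\|_\infty+\max K$. A unit vector $\varphi$ in the spectral subspace of $-d^2/dx^2+u_t$ for $K$ has $\|\varphi''\|_2\le\Lambda$ and $\|\varphi'\|_2\le\Lambda^{1/2}$. Hence $|\varphi(x)|^2\le\Lambda^{1/2}$ and $|\varphi'(x)|^2\le\Lambda^{3/2}$.

Let $\Omega$ be the measure of $G_t(x,\cdot)$. By the eigenfunction expansion, the squared norms of these two evaluation functionals are $\Omega_{11}(K)$ and $\Omega_{22}(K)$. Thus

$$\int_Kg_1\,dE\le\pi\Lambda^{1/2},\qquad\int_Kg_2\,dE\le\pi\Lambda^{3/2}. \tag{14}$$

Together with (12), this gives $|\partial_tu_t|\le C\|f\|_\infty\Lambda$. By Gronwall's inequality, $\Lambda$ has a fixed bound for $t\le1$. Steps 1–3 used only the boundedness of the initial potential, so finitely many repetitions reach $t=1$. Put $U^f=u_1$.

The identity $(cs)''=2c's'+2(u_t-E)cs$, with (12) and (14), gives $|\partial_tu_t'|\le C\|f\|_\infty$. This proves the first bound in (8). Further differentiation expresses the $j$-th $x$-derivative of $(cs)'$ through $cs$, $(cs)'$, $c's'$ and derivatives of $u_t$ of order less than $j$. The assertion about $C_b^\infty$ follows by induction.

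For every constant $v$ one has $(u_t-v)(cs)'=\big(c's'+(E-v)cs\big)'$. Hence

$$\partial_t\int_0^X(u_t-U_0)^2dx=\frac4\pi\int_Kf\,\big(c's'+\kappa^2cs\big)(X,E)\,dE.$$

This is bounded uniformly in $X$ by (12) and (14). The choice $v=0$ treats the left half-line, and (8) is proved.

*Step 5: the limits.* We use Remling's theorem [10]: if a bounded potential has $\operatorname{Im}m_+>0$ a.e. on $K$, then every limit of its translates to $+\infty$ satisfies $m_+=-\overline{m_-}$ a.e. on $K$.

Let $x_n\to+\infty$. By (1) and (8), along a subsequence $U^f(x_n+\cdot)$ converges locally uniformly to some $\tilde U$. By (13) and Montel's theorem we may also assume $Q_1(x_n,\cdot)\to\tilde Q$ on $\mathbb C\setminus K$. Since $G_0(x_n,\cdot)\to M^0$, the Weyl matrix of $\tilde U$ is $\tilde QM^0\tilde Q^{\mathsf T}$.

This matrix is real and analytic on $(-\infty,U_0)$, so $\tilde U$ has no spectrum there. Its first entry is the diagonal Green function $g=-1/(\tilde m_++\tilde m_-)$, which is therefore positive there. Moreover, $g$ is purely imaginary on $(U_0,\infty)\setminus K$ because $\tilde Q$ is real, and a.e. on $K$ by Remling's theorem.

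A Herglotz function is determined by its boundary argument up to a positive factor. The large-$z$ asymptotics fix the factor, and $g=1/(2\sqrt{U_0-z})$. The same reasoning applies to every translate of $\tilde U$, so this is the diagonal Green function at every $x$. The identity $g'^2-2gg''+4(\tilde U-z)g^2=1$ now gives $\tilde U\equiv U_0$. Thus $U^f\to U_0$ at $+\infty$. The argument at $-\infty$ is the same, with $0$ in place of $U_0$. ∎

*Proof of Theorem 1, (a) implies (b).* We build the required argument $\theta$ from many small, rapidly oscillating increments, a device familiar from convex integration.

Let $\alpha,\beta,D$ refer to $W$, and put $\Sigma=\{E>U_0:T_W(E)>0\}$. For $E\in\Sigma$, the function (7) of $\theta$ equals $T_W\ge\tau$ at $0$. It vanishes at both ends of the interval $[-\min(\alpha,\beta),\,\pi-\max(\alpha,\beta)]$. So it equals $\tau$ at the points $\theta^-\le0\le\theta^+$ of this interval given by

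$$\alpha+\beta+2\theta^\pm=\pi\pm\arccos\big(\tau D/2-\cos(\alpha-\beta)\big).$$

Put $\theta^\pm=0$ off $\Sigma$.

By Lusin's theorem there are increasing compact sets $K_n\subset\Sigma$, exhausting $\Sigma$ up to a null set, on which $m_\pm$ are continuous with positive imaginary parts. Put $\theta_n^\pm=(1-1/n)\theta^\pm\mathbf 1_{K_n}$. Let $\mathcal A_n$ be the set of measurable $\theta$ with $\theta_n^-\le\theta\le\theta_n^+$. These sets increase with $n$.

For $\theta\in\mathcal A_n$, the angles $\alpha+\theta$ and $\beta+\theta$ stay away from $0$ and $\pi$ on $K_n$, uniformly in $\theta$. Lemma 1 therefore gives $W^\theta\in\mathcal P$ with Weyl functions $e^{h_\theta}m_\pm$. Applying the lemma again to $W^\theta$, and using uniqueness in (F1), we get

$$\|W^{\tilde\theta}-W^\theta\|_\infty+\|(W^{\tilde\theta}-W^\theta)'\|_\infty\le C_n\|\tilde\theta-\theta\|_\infty\qquad(\theta,\tilde\theta\in\mathcal A_n). \tag{15}$$

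If $W-U_{\rm st}\in L^2$, we may also assume $\|W^{\tilde\theta}-W^\theta\|_2\le C_n$, by (8).

Choose numbers $\rho_n>0$, whose size will be fixed at the end. Starting with $\theta_0=0$, we construct a sequence $\theta_j$ in stages $n=1,2,\dots$. Each stage consists of one or more steps

$$\theta_{j+1}=\theta_j+\min\big(d_n(\theta_j),\rho_n\big)\operatorname{sign}\sin N_jE,\qquad d_n(\theta)=\min(\theta-\theta_n^-,\ \theta_n^+-\theta). \tag{16}$$

Such a step preserves $\mathcal A_n$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(dE/(1+E^2))$. Stage $n$ ends as soon as $\|d_n(\theta_{j+1})\|<1/n$.

As $N_j\to\infty$, the increment in (16) tends weakly to zero, so the new Weyl functions tend to the old ones. By (15), the Arzelà–Ascoli theorem and (F1), $W^{\theta_{j+1}}-W^{\theta_j}\to0$ locally uniformly. We choose $N_j$ so large that

$$|\langle\theta_{j+1}-\theta_j,\theta_i\rangle|\le2^{-j}\quad(i\le j),\qquad\|W^{\theta_{j+1}}-W_{n-1}\|_\infty<2C_n\rho_n, \tag{17}$$

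where $W_{n-1}$ is the potential at the start of stage $n$.

The second condition can be kept inductively. Indeed, $W^{\theta_j}-W_{n-1}$ is continuous and vanishes at infinity, so its modulus is below $C_n\rho_n/2$ outside a compact set. On that set the new increment is as small as we like. Outside it, the increment is at most $C_n\rho_n$ by (15).

The first condition in (17) gives, for $l>j$,

$$\|\theta_l-\theta_j\|^2\le\|\theta_l\|^2-\|\theta_j\|^2+2^{2-j}.$$

The norms $\|\theta_j\|$ are bounded, so this inequality shows first that they converge and then that $\theta_j$ converges to some $\theta$. In particular the increments tend to zero in norm. If stage $n$ never ended, this would force $\|d_n(\theta_j)\|\to0$, a contradiction. So every stage ends. Letting $n\to\infty$, we find $\theta(E)\in\{\theta^-(E),\theta^+(E)\}$ almost everywhere.

Put $V_n=W_n-W_{n-1}$, so that $\|V_n\|_\infty<2C_n\rho_n$, and require $2C_n\rho_n\le\varepsilon4^{-n}$. Then $V=\sum V_n$ is continuous, vanishes at infinity, and has $\|V\|_\infty<\varepsilon$.

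By (F1), the Weyl functions of $W+V$ are the limits of those of $W_n$. Their ratio is still $m_+/m_-$, and their arguments are the Poisson integrals of $\alpha+\theta$ and $\beta+\theta$. Hence $T_{W+V}$ is given by (7) and equals $\tau$. This includes the complement of $\Sigma$, where both vanish.

If $W\in C_b^\infty$, then $\|V_n\|_{C^{n+1}}$ has a bound independent of $\rho_n$. By interpolation, $\|V_n\|_{C^n}\le2^{-n}$ for small $\rho_n$, and then $V\in C_b^\infty$.

If $W-U_{\rm st}\in L^2$, then $\|V_n\|_2\le C_n$. Since $|V|\le\max_n2^n|V_n|$,

$$\int V^2\omega(|V|)\,dx\le\sum_n4^nC_n^2\,\omega(2^{n+1}C_n\rho_n),$$

which is less than $\varepsilon$ for small enough $\rho_n$.

*Proof that (b) implies (a).* Take $V_n\to0$ uniformly with $T_{W+V_n}=\tau$. The Weyl matrices $M_n$ of $W+V_n$ converge to the Weyl matrix $M$ of $W$.

Suppose that $\tau>T_W$ on a set of positive measure. This set contains a compact $K$ of positive measure on which $A=\operatorname{Im}M$ is continuous and which carries no singular part of the measure of $M$. For $\eta>0$ put $N=(A+\eta I)^{-1}\sqrt{\det(A+\eta I)}$, so that $\det N=1$. By (5) and the inequality of arithmetic and geometric means, $\sqrt\tau\le\operatorname{tr}(N\operatorname{Im}M_n)$. Then (6) gives

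$$\int_K\sqrt\tau\,dE\le\int_K\operatorname{tr}(NA)\,dE\le2\int_K\sqrt{\det(A+\eta I)}\,dE.$$

As $\eta\to0$, the right side tends to $\int_K\sqrt{T_W}\,dE$, a contradiction. ∎

To reach every $\tau$ we need a starting potential with $T_W=1$. Reflectionless step-type potentials are known; see Rybkin [13]. We need one with square-integrable tails, and obtain it from the Killip–Simon theorem.

For $u,v\in\mathbb C_+$ at hyperbolic distance $d$, put

$$\ell(u,v)=\log\frac{|u-\bar v|^2}{4\operatorname{Im}u\operatorname{Im}v}=2\log\cosh\frac d2 .$$

From (2) and the inequality $\cosh2x\le\cosh^4x$ we have

$$\log(1/T)=\ell(m_+,-\overline{m_-}),\qquad\ell(u,w)\le4\ell(u,v)+4\ell(v,w). \tag{18}$$

Theorem 1.3 of [8] contains the following two statements. First, the Weyl function of an $L^2$ potential on a half-line satisfies

$$\int_0^\infty\ell\big(m(E),i\sqrt E\big)\sqrt E\,dE<\infty. \tag{19}$$

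Second, let $m$ be Herglotz with $m(-y^2)=-y+o(1)$ as $y\to+\infty$, and let its measure have support $[0,\infty)$. Let $d\nu(p)$ be the weak boundary value of $\operatorname{Im}[m(p^2)-ip]\,dp$. Then $m$ is the Weyl function of an $L^2$ potential if (19) holds and the function

$$F(q)=\int_{p\ge1}p^{-1}e^{-(q-p)^2}d\nu(p)$$

belongs to $L^2(0,\infty)$.

**Lemma 2.** *Let $m$ be Herglotz, real and analytic on $(-\infty,0)$, and satisfy (19). Suppose that $m(-y^2)=-y+o(1)$ as $y\to+\infty$, and that $m(\lambda^2)-i\lambda=O(1)$ for $\lambda=p+i$, $p\to+\infty$. Then $m$ is the Weyl function of an $L^2$ potential.*

*Proof.* Only $F\in L^2$ needs checking. Choose $p_0>1$ at which $m(\lambda^2)$ has a finite nontangential limit. The part of $F$ with $p\ge p_0$ is the imaginary part of

$$\int\lambda^{-1}e^{-(q-\lambda)^2}\big[m(\lambda^2)-i\lambda\big]\,d\lambda,$$

and by Cauchy's theorem this may be taken along $p_0\to p_0+i\to\infty+i$. The horizontal part is $O(1/q)$. The remaining contributions to $F$ decay exponentially. ∎

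*Proof of Theorem 2.* Put $a=\sqrt{U_0}$ and $\zeta=\sqrt{U_0-z}$, with $\operatorname{Re}\zeta>0$. By Marchenko's parametrization [14,15], for every finite positive measure $\varsigma$ of compact support the functions $-\zeta+\int d\varsigma(y)/(\zeta\pm y)$ are the Weyl functions of a potential in $C_b^\infty$. Lebesgue measure on $[0,a]$ gives a potential $W_*$ with

$$m_+=-\zeta+\log\frac{\zeta+a}\zeta,\qquad m_-=-\zeta+\log\frac\zeta{\zeta-a}. \tag{20}$$

For $E>U_0$ we have $\zeta=-i\kappa$, and

$$m_+=-\overline{m_-}=\tfrac12\log(1+a^2/\kappa^2)+i\big(\kappa+\arctan(a/\kappa)\big). \tag{21}$$

Thus $T_{W_*}=1$.

The function $m_+$ is real and analytic on $(-\infty,U_0)$. The function $m_-$ is real and analytic on $(-\infty,0)$, and $\operatorname{Im}m_-=\pi$ on $(0,U_0)$. For large $|z|$, both $m_+-i\sqrt{z-U_0}$ and $m_--i\sqrt z$ are $O(|z|^{-1/2})$. So $\ell(m_+,i\kappa)$ and $\ell(m_-,ik)$ are $O(E^{-2})$, and they have at most logarithmic singularities at the thresholds.

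Lemma 2 therefore applies to $m_+(U_0+\cdot)$ and to $m_-$, and $W_*-U_{\rm st}\in L^2$. Since $W_*'$ is bounded, $W_*\in\mathcal P$.

Now apply Theorem 1 to $W_*$, with $\omega(2\,\cdot)$ in place of $\omega$, and put $U=W_*+V$. The inequality $|U-U_{\rm st}|\le2\max(|W_*-U_{\rm st}|,|V|)$ gives the stated integral bound. The choice $\omega(y)=1/\log(e+1/y)$ gives the $L^p$ assertion. ∎

*Proof of Theorem 3.* Let $U-U_{\rm st}\in L^2$. By (18),

$$\log(1/T_U)\le16\big[\ell(m_+,i\kappa)+\ell(i\kappa,ik)+\ell(m_-,ik)\big].$$

The outer terms are integrable against $\kappa\,dE$ by (19). So is the middle term, which equals $\log[(k+\kappa)^2/4k\kappa]$. This proves (3).

Conversely, assume (3) and start from the functions (20). By (21), $0<\alpha\le\pi/2$ and $\beta=\pi-\alpha$, so (7) becomes $T^\theta=1-\sin^2\theta/\sin^2\alpha$. Take

$$\theta=-\arcsin\big(\sqrt{1-\tau}\,\sin\alpha\big)\in(-\alpha,0]$$

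for $E>U_0$, and $\theta=0$ elsewhere. Then $T^\theta=\tau$. It remains to verify the hypotheses of Lemma 2 for $\tilde m_\pm=e^hm_\pm$, where $h=h_\theta$ and the energy is shifted by $U_0$ for $\tilde m_+$.

The function $\theta$ is bounded and $\theta^2\le C\log(1/\tau)$, so $\int\theta^2(1+E)^{1/2}dE<\infty$. Hence $h$ is well defined, is real and analytic on $(-\infty,U_0)$, and satisfies

$$|h(z)|^2\le C\int_0^\infty\frac{dE}{(1+E)^{1/2}|E-z|^2}.$$

For $v=0$ or $v=U_0$, this gives $h(v-y^2)=O(y^{-3/2})$ and $h(v+(p+i)^2)=O(1/p)$. Both asymptotic conditions of Lemma 2 follow.

On the real axis $h=h_1+i\theta$. The Hilbert transform is bounded for the Muckenhoupt weight $(1+|E|)^{1/2}$ [16], so $\int h_1^2(1+|E|)^{1/2}dE<\infty$. Write $k_+=\kappa$ and $k_-=k$. Dilations preserve $\ell$, and $\ell(ie^{h_1},i)\le h_1^2$. Thus (18) gives

$$\ell(\tilde m_\pm,ik_\pm)\le C\big[h_1^2+\ell(m_\pm,ik_\pm)+\ell(e^{i\theta}m_\pm,m_\pm)\big].$$

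The first two terms are integrable against $k_\pm\,dE$. The last term is present only for $E>U_0$, where it equals $\ell(e^{i(\alpha\pm\theta)},e^{i\alpha})$.

The points $e^{i(\alpha+\theta)}$, $e^{i\alpha}$, $e^{i(\alpha-\theta)}$ lie in this order on a geodesic. By (18), $\ell=\log(1/\tau)$ for the outer pair. So the last term is at most $\log(1/\tau)$. By (3) this settles the right half-line, and also the left one wherever $k\le C\kappa$.

There remains a neighbourhood of $E=U_0>0$ for the left half-line. There $\alpha\le\pi/4$ by (21), and our choice of sign gives $\alpha\le\alpha-\theta\le2\alpha$. The hyperbolic distance is then at most $\int_\alpha^{2\alpha}d\phi/\sin\phi\le\pi/2$, so the last term is bounded. Hence (19) holds on both sides, and Lemma 2 supplies the two halves of the potential. ∎

We close with a special case. Taking $\tau=\mathbf 1_{\mathcal E}$ in Theorem 2 gives an ideal filter: a smooth potential with the limits (1) that transmits perfectly at almost every energy of an arbitrary measurable set $\mathcal E\subset(U_0,\infty)$, and not at all at almost every other energy. It can be chosen arbitrarily close to $W_*$, which is the zero potential when $U_0=0$.

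If $\mathcal E$ and its complement in $(U_0,\infty)$ both have positive measure, the perturbation of $W_*$ must occupy both half-lines. Indeed, the relation $m_+=-\overline{m_-}$ on $\mathcal E$ makes either half of the potential determine the other. By Theorem 3, the perturbation also cannot be square integrable.
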